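\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathrm{Teich}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Optimal Lipschitz homeomorphisms between hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thurston proved that the best Lipschitz constant of a homeomorphism between two closed or punctured hyperbolic surfaces is the supremum of the length ratios of simple closed curves. We extend this theorem to surfaces with geodesic boundary and of arbitrary, possibly infinite, topological type. We assume only that the surfaces contain no funnel or half-plane and that the supremum, taken over curves and arcs, is at least one. We also show that the generalized stretch maps of Alessandrini and Disarlo can be replaced by homeomorphisms. Their conjecture that the arc distance equals the Lipschitz distance, proved by Pan and Wolf for surfaces without punctures, follows in full.
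\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask whether two hyperbolic surfaces that are related by an $L$-Lipschitz map are also related by an $L$-Lipschitz \emph{homeomorphism}. The question arises in the study of Thurston's asymmetric distance and of its analogue for surfaces with boundary, the arc distance.

\subsection{Closed or punctured surfaces}
Thurston \cite{Th} compared two marked hyperbolic surfaces of finite area in two ways: by the supremum of the length ratios of simple closed curves, and by the best Lipschitz constant of a homeomorphism. He showed that the two numbers agree by composing explicit stretch homeomorphisms. Gu\'eritaud--Kassel \cite{GK} developed a much more general theory for geometrically finite manifolds. It is based on the extension of Lipschitz maps, and the optimal maps it produces need not be injective.

\subsection{Surfaces with boundary}
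Let $S$ be an orientable surface of finite type with non-empty boundary and negative Euler characteristic. Its Teichm\"uller space $\T(S)$ carries three asymmetric distances
\[ d_A\le d_{L\partial}\le d_{Lh}. \]
The \emph{arc distance} $d_A(X,Y)$ of Liu--Papadopoulos--Su--Th\'eret \cite{LPST} is the supremum of $\log(\ell_Y/\ell_X)$ over simple closed geodesics and essential simple arcs. The other two are the infimum of $\log\Lip(f)$ over maps $f$ compatible with the markings, where $f$ preserves the boundary for $d_{L\partial}$ and is a homeomorphism for $d_{Lh}$.

The main theorem of Alessandrini--Disarlo \cite[Theorem 1.1]{AD} associates to $X\in\T(S)$, a maximal lamination $\lambda$ and $t\ge0$ a surface $X^t_\lambda$ and an $e^t$-Lipschitz \emph{generalized stretch map} $\Phi^t:X\to X^t_\lambda$. They deduced that $d_A=d_{L\partial}$. They left open whether $\Phi^t$ is injective, and conjectured that $d_A=d_{Lh}$ \cite[Conjecture 1.8]{AD}. Pan--Wolf \cite{PW} proved the conjecture when $S$ has no punctures, using limits of harmonic maps from degenerating Riemann surfaces. Further explicit homeomorphisms that stretch a geodesic boundary affinely were constructed by Calderon--Tao \cite{CT}.

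\subsection{Our results}
Our surfaces are connected, orientable and complete, with possibly empty geodesic boundary. Their topological type may be infinite, and their boundary components may be non-compact. Such a surface is \emph{of the first kind} if it contains no funnel and no half-plane. This holds for every surface of finite area. Maps and homotopies are required to send boundary to boundary. The length $\ell_X(\delta)$ of a closed curve or proper arc is the infimum of the lengths in its homotopy class.

\begin{theorem}\label{thm:main}
Let $F:X\to Y$ be a homeomorphism between hyperbolic surfaces of the first kind, and let $L\ge1$. The following are equivalent:
\begin{enumerate}
\item $\ell_Y(F(\delta))\le L\,\ell_X(\delta)$ for every simple closed curve and every simple proper arc $\delta$;
\item $F$ is homotopic to an $L$-Lipschitz map;
\item $F$ is homotopic to an $L$-Lipschitz homeomorphism.
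\end{enumerate}
\end{theorem}

So whenever the supremum of the length ratios is finite and at least $1$, it is the Lipschitz constant of a homeomorphism. To our knowledge this is new for surfaces of infinite type, even without boundary. Our proof also allows us to prescribe the map along geodesics that are stretched by $L$. This gives the following strengthening of \cite[Theorem 1.1]{AD}.

\begin{theorem}\label{thm:stretch}
Let $X\in\T(S)$, let $\lambda$ be a maximal lamination and let $t\ge0$. There is a homeomorphism $\Psi^t:X\to X^t_\lambda$, compatible with the markings, such that:
\begin{enumerate}
\item $\Lip(\Psi^t)=e^t$;
\item $\Psi^t=\Phi^t$ on $\lambda$, so that $\Psi^t$ multiplies arc length on the leaves by $e^t$;
\item $\Psi^t$ maps each piece of $X\setminus\lambda$ onto the corresponding piece of $X^t_\lambda\setminus\lambda$, edge to edge;
\item if $\lambda$ contains a non-empty measurable sublamination, then $\Psi^t$ has the least Lipschitz constant among all boundary-preserving maps in its homotopy class.
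\end{enumerate}
\end{theorem}

In finite type the homeomorphism of Theorem \ref{thm:main} can be chosen canonically.

\begin{corollary}\label{cor:conj}
Let $X,Y\in\T(S)$, where $S$ may have punctures, and let $L\ge e^{d_A(X,Y)}$. Among the $L$-Lipschitz boundary-preserving maps compatible with the markings, exactly one has least Dirichlet energy, and it is a homeomorphism. In particular
\[ d_A=d_{L\partial}=d_{Lh}, \]
and the infimum defining $d_{Lh}$ is attained.
\end{corollary}

The hypothesis $L\geq1$ in Theorem \ref{thm:main} is needed: the identity of the thrice-punctured sphere satisfies (1) for every $L>0$. Half-planes cannot be allowed either.

\begin{proposition}\label{prop:example}
For every $L>1$ there is a homeomorphism $F:X\to Y$, with $X$ of the first kind and $Y$ containing a half-plane, for which conditions (1) and (2) of Theorem \ref{thm:main} hold and condition (3) fails.
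\end{proposition}

\subsection{Sketch of the proof of Theorem \ref{thm:main}}
That (1) implies (2) follows quickly from \cite{GK}, and the work is to deduce (3). We double the surfaces and minimize a weighted Dirichlet energy among $L$-Lipschitz maps. Without the Lipschitz constraint, and for closed surfaces, the minimizer of the Dirichlet energy is a diffeomorphism by Schoen--Yau \cite{SY} and Sampson \cite{Sa}.

\subsubsection{Stresses}
We approximate the constraint by finitely many integral inequalities. Their multipliers form a smooth positive tensor $\sigma$, which we call a stress, and the approximate minimizer is harmonic with respect to $\sigma$. In the Klein model its coordinates solve a linear elliptic equation, so it is a homeomorphism by the Rad\'o--Kneser--Choquet argument. A related duality for best Lipschitz maps appears in the work of Daskalopoulos--Uhlenbeck \cite{DU}.

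\subsubsection{Injectivity}
The stresses may blow up in the limit. They stay bounded in $L^1$ near any point where the Lipschitz constraint leaves some room, and we show that this bound is enough to keep the limit injective there. The remaining points lie on complete geodesics stretched by $L$, or on isometrically mapped ideal polygons if $L=1$. There injectivity is read off from the circle at infinity.

\subsubsection{Properness}
In infinite type a Lipschitz map need not be proper. We force properness by letting the weight grow quickly near a sequence of curves going to infinity.

\subsection{Open problems}
Our homeomorphisms are not explicit, and we do not know how regular they are away from the maximally stretched set. We also do not know when (2) implies (3) in Theorem \ref{thm:main} if $L<1$.

\subsection{Organization of the paper}
Section \ref{sec:back} fixes the setting and states Theorem \ref{thm:tech}, from which the results above are derived. Section \ref{sec:rigid} describes where a Lipschitz map can be modified. Section \ref{sec:approx} constructs the approximating homeomorphisms, and Section \ref{sec:inj} proves the injectivity estimate. Section \ref{sec:proper} deals with properness. We prove Theorem \ref{thm:tech} in Section \ref{sec:proof}, and the statements of this introduction in Section \ref{sec:appl}.

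\section{Background}\label{sec:back}

In this section we set up the notation used up to Section \ref{sec:proof} and collect some preliminary facts.

\subsection{The setting}
Let $X=\Gamma\backslash\HH$ and $Y=\Gamma'\backslash\HH$ be of the first kind and \emph{without boundary}. Equivalently, both groups have the whole circle $S^1=\partial\HH$ as limit set. Let $F:X\to Y$ be a diffeomorphism. We fix a lift of $F$, which is equivariant for an isomorphism $\rho:\Gamma\to\Gamma'$. We identify maps homotopic to $F$ with their $\rho$-equivariant lifts, and write $\wt Z\subset\HH$ for the preimage of a subset $Z$ of $X$ or $Y$. Energies are integrals over $X$.

The pairs of endpoints of axes are dense in $S^1\times S^1$, so every closed geodesic is crossed by another one. Hence a non-trivial element is parabolic exactly when its loop can be pushed off every compact set, and $\rho$ preserves the types of elements.

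By \cite{AR} (see also \cite[Section 3]{BS}), $Y$ has an exhaustion $Y_1\subset Y_2\subset\cdots$ by connected subsurfaces of finite area with compact geodesic boundary. If $Y$ has finite area we take $Y_k=Y$. We put $X_k=F^{-1}(Y_k)$. Each $X_k$ is the union of a compact set and finitely many cusps of $X$, and every set of this form lies in the interior of some $X_k$.

Fix $L\ge1$. Let $A\subset X$ be a locally finite, possibly empty, union of disjoint properly embedded complete geodesics. We assume that $F$ maps each of them onto a geodesic, multiplying arc length by $L$. We define
\[ \F=\{f:\HH\to\HH \ \mid\ f \text{ is $\rho$-equivariant and $L$-Lipschitz, and } f=F \text{ on }\wt A\}. \]
The group $\Gamma'$ contains hyperbolic elements without common fixed points. This bounds the image of a base point, so $\F$ is compact for locally uniform convergence. Finally, let $G$ be a finite group acting isometrically on $X$ and $Y$, possibly reversing orientation, such that conjugation by $G$ preserves $\F$.

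\begin{theorem}\label{thm:tech}
If $\F$ is non-empty, then it contains a $G$-equivariant homeomorphism. If $X$ has finite area, the unique element of $\F$ with least Dirichlet energy is such a homeomorphism.
\end{theorem}

From now on we assume $\F\neq\emptyset$.

\subsection{The circle at infinity}
The following lemma is classical for homeomorphisms.

\begin{lemma}\label{lem:boundary}
Let $f:X\to Y$ be a proper map whose lift is a locally uniform limit of equivariant homeomorphisms of $\HH$. Then the lift extends continuously to $\HH\cup S^1$. Its boundary map is a homeomorphism $h$ of $S^1$ that depends only on $\rho$.
\end{lemma}

\begin{proof}
Let $a$ and $a'$ be the axes of $\gamma$ and $\rho(\gamma)$. The approximating homeomorphisms send $a$ into a fixed bounded neighborhood of $a'$. So $f$ sends each half-plane bounded by $a$ into a bounded neighborhood of a half-plane bounded by $a'$.

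The lift is proper, so its cluster set at $\xi\in S^1$ is a connected subset of $S^1$. Suppose that this set contains an interval. Choose $a'$ with both ends in the interior of the interval, and such that $\xi$ is not an end of $a$. Then the cluster set lies in one of the two closed arcs determined by $a'$, which is absurd. Hence $f$ extends continuously.

The extension sends the attracting fixed point of $\gamma$ to that of $\rho(\gamma)$, so it depends only on $\rho$. Applying this to $F$ and $F^{-1}$ shows that it is a homeomorphism.
\end{proof}

\subsection{Extension of Lipschitz maps}
We use the equivariant Kirszbraun--Valentine theorem of Gu\'eritaud--Kassel.

\begin{theorem}[{\cite[Theorem 1.6(1)]{GK}}]\label{thm:kirsz}
Let $\Gamma_0$ be a subgroup of $\Gamma$, possibly trivial. Every $\Gamma_0$-equivariant $L$-Lipschitz map from a non-empty $\Gamma_0$-invariant subset of $\HH$ to $\HH$ extends to a $\Gamma_0$-equivariant $L$-Lipschitz map of $\HH$.
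\end{theorem}

In \cite{GK} the group is finitely generated and the Lipschitz constant of the given map is at least $1$. The form above follows. Indeed, by the Arzel\`a--Ascoli theorem it suffices to treat finitely many orbits of a finitely generated group. If the Lipschitz constant is then less than $L$, we can raise it to $L$ by adding one orbit very close to an existing one.

\subsection{Least-energy maps}
For maps $f_0,f_1$ to $\HH$, let $f_s(x)$ divide the segment $[f_0(x),f_1(x)]$ in the ratio $s:1-s$. Convexity of the distance gives
\begin{equation}\label{eq:convex}
d(f_s(p),f_s(q))\le(1-s)\,d(f_0(p),f_0(q))+s\,d(f_1(p),f_1(q)).
\end{equation}
In particular $\F$ is stable under this interpolation. A \emph{weight} is a smooth, positive, integrable function $w$ on $X$. We put $\E_w(f)=\int_X w\,|df|^2$, with the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:unique}
The energy $\E_w$ has a unique minimizer $f_w$ in $\F$. It is $G$-equivariant if $w$ is $G$-invariant.
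\end{lemma}

\begin{proof}
Existence follows from compactness and lower semicontinuity. Let $f_0,f_1$ be minimizers, and put $D=d(f_0,f_1)$. Where $D>0$, write $df_i(v)=(a_i,b_i)$ in a parallel frame tangent and normal to the segment $[f_0,f_1]$. Then
\[ df_{1/2}(v)=\Big(\frac{a_0+a_1}{2},\ \frac{b_0+b_1}{2\cosh(D/2)}\Big),\qquad dD(v)=a_1-a_0 . \]
Minimality forces $a_0=a_1$ and $b_0=b_1=0$ almost everywhere on $\{D>0\}$. So $D$ is constant. If $D>0$, the geodesic through $f_0(x)$ and $f_1(x)$ is independent of $x$, and is therefore $\Gamma'$-invariant. This is impossible. The last assertion follows from uniqueness.
\end{proof}

\section{Rigid sets}\label{sec:rigid}

In this section we find the points near which a map in $\F$ can be made constant. The method is that of Gu\'eritaud--Kassel \cite[Section 5]{GK}. We give the proofs because we need compactly supported modifications on surfaces of any type.

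\subsection{Local statements}

\begin{definition}[Rigid set]
A subset of $\HH$ is \emph{rigid} for an $L$-Lipschitz map $f$ if $f$ multiplies all distances in it by $L$. An \emph{ideal hull} is the convex hull in $\HH$ of a closed subset of $S^1$ with at least two points.
\end{definition}

If $L=1$, the convex hull of a rigid set is rigid. Indeed, $f$ agrees on the set with an isometry of $\HH$, and a $1$-Lipschitz map agrees with a given isometry on a convex set.

\begin{lemma}\label{lem:angle}
Let $f$ be $L$-Lipschitz.
\begin{enumerate}
\item If two rigid segments issuing from a point make an angle $\theta$, their images make an angle $\theta'\le\theta$. If $L>1$, equality implies $\theta\in\{0,\pi\}$.
\item Let $R,R'$ be rigid convex sets, with $R'$ not a point. If $R$ meets the relative interior of $R'$, then the convex hull of $R\cup R'$ is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
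For (1) we may assume that both segments have length $r$. If their far ends are at distance $2s$, then
\[ \sin\frac{\theta'}2\le\frac{\sinh Ls}{\sinh Lr}\le\frac{\sinh s}{\sinh r}=\sin\frac\theta2 . \]
The second inequality is strict if $L>1$ and $0<s<r$.

For (2), let $z\in R$ lie in the relative interior of $R'$, and let $p\in R$ and $q\in R'$ be different from $z$. Extend $[q,z]$ beyond $z$ to a point $q'\in R'$. The angles $\angle pzq$ and $\angle pzq'$ add up to $\pi$, and so do their images. By (1) both are preserved. If $L>1$, all these points are collinear and the claim follows. If $L=1$, we get $d(f(p),f(q))=d(p,q)$, so $R\cup R'$ is rigid.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $f$ be $L$-Lipschitz on a closed ball $B$ with center $z$. At least one of the following holds:
\begin{enumerate}
\item some $L$-Lipschitz map on $B$ equals $f$ on $\partial B$ and is constant near $z$;
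\item $z$ lies in a rigid segment or solid triangle with vertices on $\partial B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the radius of $B$. Consider the compact set of $q\in\partial B$ such that $[z,q]$ is rigid. Let $\xi_q$ be the unit initial vector of $[z,q]$, and $\xi'_q$ that of its image.

Suppose that the $\xi_q'$ lie in an open half-plane, or that there are none. Moving $f(z)$ slightly, we find $y$ with $d(y,f(q))<Lr$ for all $q\in\partial B$. The map equal to $y$ near $z$ and to $f$ on $\partial B$ is $L$-Lipschitz, and Theorem \ref{thm:kirsz} gives (1).

Otherwise $\sum c_i\xi'_{q_i}=0$ for two or three points $q_i$ and some $c_i>0$. By Lemma \ref{lem:angle}(1),
\[ 0=\Big|\sum c_i\xi'_{q_i}\Big|^2\ge\Big|\sum c_i\xi_{q_i}\Big|^2. \]
So $z$ lies in the convex hull of the $q_i$, and $f$ preserves the angles $\angle q_izq_j$. If $L>1$ the $q_i$ are the ends of a rigid diameter. If $L=1$ they form a rigid set. In both cases (2) holds.
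\end{proof}

\subsection{The flexible set}

\begin{definition}[Flexible set]
For $f\in\F$, let $\F(f)$ be the set of maps in $\F$ that equal $f$ outside a compact subset of $X$. The \emph{flexible set} $U(f)\subset\HH$ is the open invariant set of points near which some map in $\F(f)$ is constant. It is disjoint from $\wt A$.
\end{definition}

\begin{proposition}\label{prop:hull}
Every point of $T=\HH\setminus U(f)$ lies in an ideal hull that is rigid for $f$.
\end{proposition}

\begin{proof}
We first claim that every $z\in T$ lies in the relative interior of a rigid segment or triangle with vertices in $T$. This is clear if $z\in\wt A$. Otherwise let $B$ be a closed ball centered at $z$ that embeds in $X\setminus A$, and let $\epsilon>0$. Cover the compact set $\{q\in\partial B: d(q,T)\ge\epsilon\}$ by finitely many open sets on which maps $g_1,\dots,g_N\in\F(f)$ are respectively constant. Let $g\in\F(f)$ be obtained from $f,g_1,\dots,g_N$ by taking successive midpoints. By \eqref{eq:convex}, a set that is rigid for $g$ is rigid for $f$ and for every $g_i$.

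Since $z\in T$, the second alternative of Lemma \ref{lem:ball} holds for $g$. We get a segment or triangle containing $z$ that is rigid for $f$, and whose vertices lie on $\partial B$ within $\epsilon$ of $T$. Letting $\epsilon\to0$, and passing to a face if necessary, proves the claim.

Now let $x\in T$. By Zorn's lemma there is a maximal subset $R\subset T$ that contains $x$ and has rigid closed convex hull. It is closed, so it contains every extreme point $z\in\HH$ of that hull. By Lemma \ref{lem:angle}(2) and maximality, the vertices given by the claim for such a $z$ belong to $R$. This contradicts the extremality of $z$. So the hull has no extreme point in $\HH$, and is an ideal hull.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $f_m\to f$ in $\F$, and let $x\in U(f)$. There are a ball $B$ around $x$, a compact set $Z\subset X$ and, for all large $m$, maps $g_m\in\F$ that are constant on $B$ and equal to $f_m$ outside $Z$.
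\end{proposition}

\begin{proof}
Let $g\in\F(f)$ be constant on $B(x,2r)$. Choose a compact set $Z$ with $B(x,2r)\subset\wt Z$ and $g=f$ outside $Z$. Let $R$ be the union of $\wt A$ and the closure of $\HH\setminus\wt Z$. Put $B=B(x,r)$, and define $g_m=g$ on $\Gamma B$ and $g_m=f_m$ on $R$.

Let $p\in B$ and $q\in R$, and let $q_0$ be the first point of $[p,q]$ in $R$. Then $q_0\in\wt Z$ and $g(q_0)=f(q_0)$. Since $g$ is constant on $B(x,2r)$,
\[ d(g(p),f_m(q))\le L\big(d(p,q_0)-r\big)+\sup_{\wt Z}d(f,f_m)+L\,d(q_0,q). \]
This is at most $L\,d(p,q)$ as soon as the supremum is at most $r$. We extend $g_m$ by Theorem \ref{thm:kirsz}.
\end{proof}

\section{Approximation by harmonic homeomorphisms}\label{sec:approx}

In this section we approximate $f_w$ by homeomorphisms that solve an elliptic equation, and we control the coefficients of the equation.

\subsection{Stresses}
A \emph{stress} is a smooth field $\sigma$ of positive definite symmetric endomorphisms of the tangent bundle. Its energy is $\E_\sigma(\phi)=\int\tr(d\phi\,\sigma\,d\phi^*)$. Smooth critical points of $\E_\sigma$ are called \emph{$\sigma$-harmonic}.

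Write such a map as $\phi=(\phi_0,\phi_1,\phi_2)$ in the hyperboloid model. The Euler--Lagrange equation is $\dv(\sigma\nabla\phi_i)=e\,\phi_i$, where $e$ is the energy density. So the expression $k=(\phi_1/\phi_0,\phi_2/\phi_0)$ of $\phi$ in the Klein model satisfies
\begin{equation}\label{eq:klein}
\dv(a\nabla k_i)=0,\qquad a=\phi_0^2\,\sigma .
\end{equation}
This equation is unchanged by a conformal change of the metric of the source.

The next lemma is the Rad\'o--Kneser--Choquet theorem for \eqref{eq:klein}; compare Alessandrini--Nesi \cite{AN}. We recall Kneser's proof, since we have no control of the coefficients near the boundary.

\begin{lemma}\label{lem:rkc}
Let $P$ be a Jordan domain, and let $P'$ be a convex open subset of the Klein disc. Let $k:\overline P\to\mathbb R^2$ be continuous, and $\sigma$-harmonic on $P$. If $k$ restricts to a homeomorphism $\partial P\to\partial P'$, then it restricts to a diffeomorphism $P\to P'$.
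\end{lemma}

\begin{proof}
For every unit vector $e$, the function $u=\langle k,e\rangle$ is a non-constant solution of \eqref{eq:klein}. The strong maximum principle gives $k(P)\subset P'$.

Suppose that $du(p)=0$. By Hartman--Wintner \cite{HW}, there are at least four sectors at $p$ on which $u-u(p)$ has alternating signs. By the maximum principle, each sector is joined to $\partial P$ by a path on which the sign does not change. By convexity, $u-u(p)$ is positive on a single arc of $\partial P$ and negative on a single arc. So we can join two positive sectors within $\{u>u(p)\}$, and two negative sectors separating them within $\{u<u(p)\}$. This contradicts the Jordan curve theorem.

Hence $k:P\to P'$ is a proper local diffeomorphism onto a simply connected set, so it is a diffeomorphism.
\end{proof}

We say that $\phi$ is \emph{$\sigma$-regular on} a set $K$ if $K$ lies in an open set on which $\phi$ is $\sigma$-harmonic and which $\phi$ maps diffeomorphically onto a convex set.

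\subsection{The approximation}

\begin{proposition}\label{prop:approx}
Let $w$ be a weight, $K\subset X$ a compact set and $\epsilon>0$. Let $g_1,\dots,g_N\in\F$ be constant on open sets $B_1,\dots,B_N\subset K$ respectively. Then there are a stress $\sigma$ on $X$ and an equivariant homeomorphism $\phi$ of $\HH$ such that:
\begin{enumerate}
\item $d(\phi,f_w)<\epsilon$ on $\wt K$;
\item $\phi$ is $\sigma$-regular on every connected subset of $\wt K\setminus\wt A$;
\item $\sigma\ge wI$ on $K$, and for every $i$
\[ \int_{B_i}\tr\sigma\le2\int_{B_i}w+\E_w(g_i)-\E_w(f_w)+\epsilon . \]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: A penalized problem.}
Choose compactly supported smooth vector fields $V_1,V_2,\dots$ on $X$ such that every compactly supported smooth vector field is a uniform limit of some of them, with supports in a fixed compact set. Put
\[ Q_j(\phi)=\int_X|d\phi(V_j)|^2,\qquad b_j=L^2\int_X|V_j|^2 . \]
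A map in $W^{1,2}_{\rm loc}$ is $L$-Lipschitz if and only if $Q_j(\phi)\le b_j$ for all $j$. Let $\sigma_F$ be the stress whose energy is the Dirichlet energy for the pullback by $F$ of the metric of $Y$. Put $g_0=f_w$, and let $K\subset K_1\subset K_2\subset\cdots$ be a compact exhaustion of $X$.

Fix $n$, and a smooth compactly supported function $0\le\chi_n\le1$ equal to $1$ on $K_n$. Interpolating between $g_i$ and $F$ with a cutoff, we get locally Lipschitz maps $g_i^n$, for $0\le i\le N$. They equal $g_i$ on the supports of $\chi_n,V_1,\dots,V_n$, and they equal $F$ on $A$ and outside a compact set. Choose $Z=X_k$ containing all these compact sets in its interior. In the rest of the proof, $\E_{\sigma_F}$ and $\E_\sigma$ are computed on $Z$.

Let $\mathcal W$ be the set of equivariant $W^{1,2}_{\rm loc}$ maps with $\E_{\sigma_F}<\infty$ that equal $F$ on $A$ and outside $Z$. It contains the $g_i^n$, because $Y_k$ has finite area. Choose $0<\delta\le1/n$ with $\delta\,\E_{\sigma_F}(g_i^n)\le1/n$ for all $i$, and set
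\[ J(\phi)=\delta\,\E_{\sigma_F}(\phi)+\int_X\chi_nw\,|d\phi|^2+n\sum_{j\le n}\big(Q_j(\phi)-b_j\big)_+^2 . \]
Since $\Gamma'$ fixes no point of $S^1$, equivariant maps of locally bounded energy cannot escape to infinity. So the direct method gives a minimizer $\phi=\phi^n$ of $J$ in $\mathcal W$. Define
\[ t_j=2n\big(Q_j(\phi)-b_j\big)_+,\qquad \sigma=\delta\sigma_F+\chi_nwI+\sum_{j\le n}t_j\,V_j\otimes V_j . \]
For $\psi\in\mathcal W$, let $\phi_s$ interpolate from $\phi$ to $\psi$. The quadratic energies are convex in $s$ by \eqref{eq:convex}, and the penalty is non-decreasing in each $Q_j$. Therefore
\[ 0\le J(\phi_s)-J(\phi)\le s\big(\E_\sigma(\psi)-\E_\sigma(\phi)\big)+O(s^2). \]
Thus $\phi$ minimizes $\E_\sigma$ in $\mathcal W$, and $\sigma$ is a smooth stress.

\emph{Step 2: The minimizer is a homeomorphism.}
By Morrey's regularity theory for two-dimensional minimizers \cite[Chapter 9]{Mo}, $\phi$ is continuous everywhere, and is smooth and $\sigma$-harmonic on $\operatorname{int}Z\setminus A$.

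Far in a cusp of $Z$ we have $\sigma=\delta\sigma_F$. There, off $A$, both $\phi$ and $F$ are harmonic for the pullback metric. The non-negative function $d(\phi,F)$ vanishes on $A$, so it is subharmonic in the cusp. It has finite Dirichlet integral, and the cusp is conformally a punctured disc. Since a point has zero capacity, the function is bounded above. Hence $\phi$ is at bounded distance from $F$ on all of $\HH$, and extends continuously by the map $h$ of Lemma \ref{lem:boundary}.

Let $P$ be a component of $\operatorname{int}\wt Z\setminus\wt A$. The set $F(P)$ is convex, and $F$ is a homeomorphism of the closed disc. We have $\phi=F$ on the frontier of $P$ in the closed disc. By Lemma \ref{lem:rkc}, $\phi$ maps $P$ diffeomorphically onto $F(P)$. Outside these components $\phi=F$. So $\phi$ is a homeomorphism, and (2) holds.

\emph{Step 3: Convergence.}
We have $J(\phi^n)\le J(g_0^n)\le\E_w(f_w)+1/n$. In particular the $\phi^n$ have locally bounded energy. They are homeomorphisms, so the Courant--Lebesgue lemma shows that they are locally equicontinuous. By equivariance they are locally bounded.

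Any subsequential limit satisfies $Q_j\le b_j$ for all $j$, so it belongs to $\F$. Its energy is at most $\E_w(f_w)$, so it is $f_w$. Hence $\phi^n\to f_w$ locally uniformly, which gives (1) for large $n$. By lower semicontinuity we also have
\[ \int_X\chi_nw|d\phi^n|^2\longrightarrow\E_w(f_w). \]

\emph{Step 4: The bound on the stress.}
Since $t_jQ_j(\phi)\ge t_jb_j$, and $\phi$ minimizes $\E_\sigma$,
\[ \int_X\chi_nw|d\phi|^2+\sum_jt_jb_j\le\E_\sigma(\phi)\le\E_\sigma(g_i^n)\le\frac1n+\E_w(g_i)+\sum_jt_jQ_j(g_i). \]
The map $g_i$ is $L$-Lipschitz and constant on $B_i$, so $b_j-Q_j(g_i)\ge\int_{B_i}|V_j|^2$. It follows that
\[ \int_{B_i}\sum_jt_j|V_j|^2\le\E_w(g_i)-\E_w(f_w)+o(1). \]
On $K$ we have $\tr\sigma=\delta\tr\sigma_F+2w+\sum t_j|V_j|^2$. So (3) holds for large $n$.
\end{proof}

\section{Injectivity of the limit}\label{sec:inj}

In this section we show that an $L^1$ bound on the stresses prevents collapse. We use conjugate functions, as in \cite{AN}, and a length--area estimate of the kind used for maps with integrable distortion \cite{IS}.

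\begin{proposition}\label{prop:inj}
Let $\phi^m$ be homeomorphisms of $\HH$ converging locally uniformly to $f$, let $\sigma_m$ be stresses, and let $W\subset\HH$ be open and connected. Suppose that for every compact connected $K\subset W$ there is a constant $C$ such that, for all large $m$,
\[ \phi^m\text{ is $\sigma_m$-regular on }K,\qquad\sigma_m\ge C^{-1}I\text{ on }K,\qquad\int_K\tr\sigma_m\le C . \]
If $f(W)$ is not contained in a geodesic, then $f^{-1}(f(p))=\{p\}$ for every $p\in W$.
\end{proposition}

\begin{proof}
We use the Poincar\'e disc for the source and the Klein disc for the target, both with their Euclidean metrics. Write $k^m$ for $\phi^m$ in these coordinates. Fix $p\in W$ and a disc $B=B(p,r)$ with closure in $W$. It suffices to find $\eta>0$ such that, for all large $m$,
\begin{equation}\label{eq:open}
k^m(B)\text{ contains the open disc of radius $\eta$ about }k^m(p).
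\end{equation}
Indeed, $k^m$ is injective, so \eqref{eq:open} gives $|k^m(q)-k^m(p)|\ge\eta$ for $q\notin B$. This inequality passes to the limit, and $r$ is arbitrarily small.

\emph{Step 1: Conjugate functions.}
Three points of $W$ have non-collinear images under $f$. Hence there are $\mu>0$ and three small closed discs in $W$ with the following property. For large $m$ and every unit vector $e$, the function
\[ u=\langle k^m-k^m(p),e\rangle \]
satisfies $|u|\ge\mu$ on one of the three discs. Let $\Omega$ be a smooth connected domain, with compact closure in $W$, that contains these discs and $\overline B$. Let $P\supset\overline\Omega$ be an open set on which $k^m$ is $\sigma_m$-harmonic and which $k^m$ maps diffeomorphically onto a convex set.

The set $P$ is simply connected, and $u$ solves \eqref{eq:klein}. So there is a function $v$ on $P$ with $v(p)=0$ whose gradient is $a\nabla u$ rotated by $\pi/2$. The map $\Theta=(u,v)$ has Jacobian
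\[ \operatorname{Jac}\Theta=\langle a\nabla u,\nabla u\rangle>0. \]
Each level set of $u$ is the preimage of a chord of a convex set, so it is an arc. The function $v$ is strictly monotone along this arc. Therefore $\Theta$ is injective on $P$. Moreover
\[ |D\Theta|^2=|\nabla u|^2+|a\nabla u|^2\le\kappa\operatorname{Jac}\Theta,\qquad\kappa=\|a^{-1}\|+\|a\| . \]
By hypothesis $\int_\Omega\kappa\le C_1$, with $C_1$ independent of $m$ and $e$.

\emph{Step 2: A length--area estimate.}
We claim that there is $\eta\in(0,\mu)$, independent of $m$ and $e$, such that no path in $\overline B\cap\{|\Theta|\le\eta\}$ joins $p$ to $\partial B$. Suppose that such a path exists for some $\eta$. Let $\psi$ be the function
\[ \frac{\log(|\Theta|/\eta)}{\log(\mu/\eta)} \]
truncated to $[0,1]$. It vanishes somewhere on each circle about $p$ of radius less than $r$. Integrating over these circles gives $\int_B\psi\le2\pi r\int_B|\nabla\psi|$. Also $\psi=1$ on one of the three discs. The $L^1$ Poincar\'e inequality on $\Omega$ then gives $\int_\Omega|\nabla\psi|\ge c$, where $c>0$ depends only on $\Omega$, $B$ and the discs.

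On the other hand, by the Cauchy--Schwarz inequality and the injectivity of $\Theta$,
\[ \Big(\int_\Omega|\nabla\psi|\Big)^2\le\frac{C_1}{\log^2(\mu/\eta)}\int_{\eta<|\Theta|<\mu}\frac{\operatorname{Jac}\Theta}{|\Theta|^2}\le\frac{2\pi C_1}{\log(\mu/\eta)} . \]
So the claim holds for any $\eta$ with $\log(\mu/\eta)>2\pi C_1/c^2$.

\emph{Step 3: A degree argument.}
Follow the integral curve of $a\nabla u/\langle a\nabla u,\nabla u\rangle$ starting at $p$. At time $t$ we have $\Theta=(t,0)$. By Step 2 the curve stays in $B$ up to time $\eta$. Its endpoint $z(e)\in B$ depends continuously on $e$, and
\[ \langle k^m(z(e))-k^m(p),e\rangle=\eta . \]
If $|y-k^m(p)|<\eta$, then $\langle k^m(z(e))-y,e\rangle>0$ for all $e$. So the loop $e\mapsto k^m(z(e))$ winds once around $y$. This loop is contractible in $k^m(B)$, hence $y\in k^m(B)$. This proves \eqref{eq:open}.
\end{proof}

\section{Proper minimizers}\label{sec:proper}

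In this section we choose the weights. If $X$ has finite area, every map in $\F$ is proper: a point deep in a cusp lies on a short essential loop, and so does its image. In general we first show that maps can be pushed out into the ends, and then we make it profitable to do so.

\subsection{Pushing a map into the ends}
Fix $k$, with $\partial X_k\neq\emptyset$. For $x\notin\wt X_k$, let $C_x$ be the closure of the component of $\HH\setminus\wt Y_k$ that contains $F(x)$. It is convex, and locally constant in $x$. Let $\pi_x$ be the nearest point projection onto the closed $1$-neighborhood of $C_x$.

\begin{lemma}\label{lem:push}
There is $R_k>0$ with the following property. For every $f\in\F$ there is $f'\in\F$ such that $f'(x)=\pi_x(f(x))$ whenever $d(x,\wt X_k)\ge R_k$.
\end{lemma}

\begin{proof}
We first show that, for all $y,y'\in\HH$,
\begin{equation}\label{eq:proj}
d(\pi_x(y),y')\le\max\{d(y,y'),\ d(y',C_x)+2\}.
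\end{equation}
We may assume $\pi_x(y)\neq y$. Let $p$ be the point of $C_x$ nearest to $y$. Let $\beta$ and $\beta'$ be the lines orthogonal to $[p,y]$ at $p$ and at $\pi_x(y)$. If $y'$ lies on the same side of $\beta'$ as $p$, then $d(\pi_x(y),y')\le d(y,y')$. Otherwise $\beta$ separates $y'$ from $C_x$, and the projection of $y'$ to $\beta$ is within $s$ of $p$, where $\sinh s\,\sinh1=1$. Since $s<1$, we get $d(\pi_x(y),y')\le d(y',C_x)+2$.

By compactness there is $D$ such that $d(f,F)\le D$ on $\partial\wt X_k$ for all $f\in\F$. Put $R_k=D+2$, and call $x$ \emph{deep} if $d(x,\wt X_k)\ge R_k$. Define $f'(x)=\pi_x(f(x))$ at deep points, and $f'=f$ on $\wt A$. These definitions are consistent, because $f(x)=F(x)\in C_x$ for $x\in\wt A\setminus\wt X_k$. By Theorem \ref{thm:kirsz}, it suffices to prove that $d(f'(x),f'(q))\le L\,d(x,q)$ when $x$ is deep and $q$ is deep or in $\wt A$.

If $[x,q]$ misses $\wt X_k$, then $f'=\pi_x\circ f$ at both points, and $\pi_x$ is $1$-Lipschitz. Otherwise let $z$ be the first point of $[x,q]$ in $\wt X_k$. Then $d(f(z),C_x)\le D$ and $d(x,z)\ge D+2$. So
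\[ d(f(q),C_x)+2\le L\,d(q,z)+D+2\le L\,d(x,q), \]
and \eqref{eq:proj} gives
\begin{equation}\label{eq:half}
d(f'(x),f(q))\le L\,d(x,q).
\end{equation}
This settles the case $q\in\wt A$. Note that \eqref{eq:half} holds for any deep point $x$ and any point $q$ such that $[x,q]$ meets $\wt X_k$.

If $q$ is deep, apply \eqref{eq:half} to the pairs $(q,x)$ and $(q,z)$. We obtain
\[ d(f'(q),f(x))\le L\,d(x,q),\qquad d(f'(q),C_x)+2\le L\,d(q,z)+D+2\le L\,d(x,q). \]
We conclude by \eqref{eq:proj}, with $y=f(x)$ and $y'=f'(q)$.
\end{proof}

\subsection{The weights}

\begin{proposition}\label{prop:weights}
There are $G$-invariant weights $w_0\le w_1\le\cdots$, eventually independent of $m$ on every compact set, such that every subsequential limit of the maps $f_{w_m}$ is a proper map $X\to Y$. If $X$ has finite area we may take $w_m\equiv1$.
\end{proposition}

\begin{proof}
We may assume that the area is infinite. Let $X_k^+$ be the closed $R_k$-neighborhood of $X_k$. Passing to a subsequence of the exhaustion, we arrange that $GX_k^+\subset\operatorname{int}X_{k+1}$. Let $\Sigma_k$ be a union of closed annuli around the curves of $\partial X_{k+1}$, disjoint from $GX_k^+$. Let $\beta_k\ge0$ be a smooth $G$-invariant function, compactly supported outside $GX_k^+$ and equal to $1$ on $\Sigma_k$. Starting from any $G$-invariant weight $w_0$, we put
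\[ w_m=w_0+\sum_{k=1}^mM_k\beta_k , \]
where the $M_k>0$ will be chosen inductively.

Fix $k$. Let $\F_k$ be the compact set of $f\in\F$ such that $d(f(x),C_x)\ge2$ for some $x\in\wt\Sigma_k$. Let $I(f)$ be the integral of $|df|^2$ over the part of $\Sigma_k$ where $d(f(x),C_x)>3/2$. The functional $I$ is lower semicontinuous on $\F$.

If $f\in\F_k$ and $I(f)=0$, then $f$ is locally constant on the part of $\wt\Sigma_k$ where $d(f(x),C_x)>3/2$. So it is constant on some component of $\wt\Sigma_k$. This is impossible, because that component is preserved by a non-trivial element of $\Gamma$, and $\Gamma'$ acts freely. Hence $I\ge c_k$ on $\F_k$ for some $c_k>0$.

Let $f\in\F_k$, and let $f'$ be given by Lemma \ref{lem:push}. Outside $X_k^+$ we have $|df'|\le|df|$. Projection onto a convex set contracts by the factor $1/\cosh t$ at distance $t$ from it. So $|df'|\le\theta|df|$ on the set defining $I(f)$, where $\theta=1/\cosh(1/2)$. On $X_k^+$ we have $|df'|^2\le2L^2$, and $w_m=w_{k-1}$ for all $m\ge k$. Therefore, for $m\geq k$,
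\[ \E_{w_m}(f')-\E_{w_m}(f)\le2L^2\int_Xw_{k-1}-(1-\theta^2)M_kc_k . \]
We choose $M_k$ so that the right-hand side is negative. Then $f_{w_m}\notin\F_k$ for all $m\ge k$.

Outside $X_{k+1}$, replace $f_{w_m}(x)$ by its projection onto the closed $2$-neighborhood of $C_x$. This changes nothing on $\Sigma_k\cup A$. So the new map lies in $\F$, and its energy is not larger. By uniqueness it equals $f_{w_m}$.

Thus $f_{w_m}$, for $m\ge k$, maps $X\setminus X_{k+1}$ into the closed $2$-neighborhood of $Y\setminus Y_k$. The same holds for any subsequential limit $f$, and for every $k$. So the preimage under $f$ of a compact set lies in some $X_{k+1}$. It cannot go arbitrarily deep into the cusps of $X_{k+1}$, so it is compact.
\end{proof}

\section{Least-energy homeomorphisms}\label{sec:proof}

We now combine the previous four sections.

\begin{proof}[Proof of Theorem \ref{thm:tech}]
Take the weights of Proposition \ref{prop:weights}, and put $f_m=f_{w_m}$. Passing to a subsequence, we may assume that $f_m\to f\in\F$. The map $f$ is proper and $G$-equivariant. If $X$ has finite area, it is the element of $\F$ with least Dirichlet energy. We will show that $f$ is a homeomorphism. Put $U=U(f)$ and $T=\HH\setminus U$.

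\emph{Step 1: Approximation.}
By Proposition \ref{prop:transfer}, the image of $U$ in $X$ is covered by countably many balls $B_i$ with the following property. For large $m$ there is $g_{i,m}\in\F$ that is constant on $B_i$ and equals $f_m$ outside a compact set $Z_i$. Hence
\[ \E_{w_m}(g_{i,m})-\E_{w_m}(f_m)\le2L^2\int_{Z_i}w_m , \]
which is bounded independently of $m$.

Let $(K_m)$ be a compact exhaustion of $X$. Apply Proposition \ref{prop:approx} to $w_m$, $K_m$ and $\epsilon=1/m$, with those maps $g_{i,m}$, $i\le m$, that are defined and have $B_i\subset K_m$. We obtain equivariant homeomorphisms $\phi^m\to f$ and stresses $\sigma_m$. They satisfy the displayed hypotheses of Proposition \ref{prop:inj} on every component of $U$. By Lemma \ref{lem:boundary}, $f$ extends continuously to the closed disc, with boundary map $h$.

\emph{Step 2: The map $f$ is injective on $T$.}
Let $x,x'\in T$ have the same image. By Proposition \ref{prop:hull} they lie in rigid ideal hulls $R,R'$. Replacing a hull by one of its sides if necessary, we may assume that $x,x'$ lie in the relative interiors of $R,R'$. The map $f$ sends the rigid hull of a set $\Xi\subset S^1$ homothetically onto the hull of $h(\Xi)$.

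Whether the relative interiors of two ideal hulls meet depends only on the cyclic order of their ideal points. Since the relative interiors of $f(R)$ and $f(R')$ meet, so do those of $R$ and $R'$. By Lemma \ref{lem:angle}(2) the set $R\cup R'$ is rigid, and hence $x=x'$.

\emph{Step 3: Conclusion.}
Let $W$ be a component of $U$. Its frontier in the closed disc is a compact set that separates the plane. This frontier lies in $T\cup S^1$, where $f$ is injective. If $f(W)$ were contained in a geodesic, the frontier would embed in a closed interval. This is impossible, because a compact set that embeds in an interval does not separate the plane.

So Proposition \ref{prop:inj} applies, and $f^{-1}(f(p))=\{p\}$ for all $p\in U$. Together with Step 2, this shows that $f$ is injective on the closed disc. It restricts to a homeomorphism of $S^1$, so it is onto. Hence $f$ is a homeomorphism.
\end{proof}

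\section{The arc distance and stretch maps}\label{sec:appl}

In this section we prove the statements of the introduction. Surfaces may again have boundary, and $X^d$ denotes the double of $X$, with $X^d=X$ if $\partial X=\emptyset$. A surface is of the first kind if and only if its double is.

\subsection{From length ratios to homeomorphisms}
We need the following case of a theorem of Gu\'eritaud--Kassel.

\begin{theorem}[{\cite[Theorem 1.3]{GK}}]\label{thm:gk}
Let $\rho$ be a type-preserving isomorphism from a finitely generated non-elementary Fuchsian group $\Gamma_0$ onto another Fuchsian group. The infimum $C$ of the Lipschitz constants of $\rho$-equivariant maps of $\HH$ is finite and attained. If $C>1$, the set of points where all optimal maps have local Lipschitz constant $C$ is a non-empty geodesic lamination. Its image in $\Gamma_0\backslash\HH$ is compact and lies in the convex core, and every optimal map multiplies distances along its leaves by $C$.
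\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (3) implies (2), and (2) implies (1). Assume (1).

We first find an $L$-Lipschitz map homotopic to $F^d:X^d\to Y^d$. Exhaust $X^d$ by reflection-invariant subsurfaces of finite area with compact geodesic boundary. Let $\Gamma_0$ be the fundamental group of one of them, and let $C$ be as in Theorem \ref{thm:gk}. Suppose that $C>L$. The lamination given by that theorem is canonical, so it is invariant under the reflection. Let $\mu$ be a minimal sublamination of it.

Suppose that a leaf of $\mu$ crosses $\partial X$. It cannot cross its mirror image, so all its crossings with $\partial X$ are orthogonal. By minimality it crosses again, so it is the double of a simple proper arc of $X$. The length of this arc is multiplied by $C$, contradicting (1).

Otherwise, up to reflection, $\mu$ lies in $X$. It supports a transverse measure, and the length of the resulting measured lamination is multiplied by $C$. This measured lamination is a limit of weighted simple closed curves of $X$. By continuity of length, we again contradict (1).

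Hence $C\le L$ for every subsurface of the exhaustion. A subsequence of the corresponding equivariant maps converges to an $L$-Lipschitz map that is equivariant for the whole group $\pi_1(X^d)$.

Now apply Theorem \ref{thm:tech} to a diffeomorphism isotopic to $F^d$, with $A=\emptyset$ and with $G$ generated by the reflection. We get an $L$-Lipschitz homeomorphism $f$ that is homotopic to $F^d$ and commutes with the reflections. The geodesic homotopy from $F^d$ to $f$ also commutes with them, so it keeps $\partial X$ in $\partial Y$. The lifts of $f$ and $F^d$ have the same boundary map. So they send each component of $\wt X$ onto the same convex component of $\wt Y$. Therefore $f$ and the homotopy restrict to $X\to Y$, which proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
We have $L\ge1$, because $d_A\ge0$ \cite{LPST}. By the preceding proof there are $L$-Lipschitz maps $X^d\to Y^d$ compatible with the markings. The one with least energy is a symmetric homeomorphism by Theorem \ref{thm:tech}, and it restricts to a homeomorphism $f:X\to Y$.

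Any boundary-preserving $L$-Lipschitz map $X\to Y$ compatible with the markings doubles to a competitor with twice its energy. So $f$ is the unique minimizer. Taking $L=e^{d_A(X,Y)}$ gives $d_{Lh}(X,Y)\le d_A(X,Y)$.
\end{proof}

\subsection{Generalized stretch homeomorphisms}
We recall what we use from \cite[Theorem 1.1 and Sections 3 and 5]{AD}. A maximal lamination $\lambda$ cuts $X$ into \emph{geometric pieces}. These are ideal triangles, and right-angled quadrilaterals, pentagons and hexagons with two, one and no ideal vertices respectively. Each piece has three edges $l_i$ on $\lambda$, and its other edges $a_i$ lie on $\partial X$.

The map $\Phi^t$ is $e^t$-Lipschitz. It sends every leaf of $\lambda$ onto the corresponding leaf in $X^t_\lambda$, multiplying arc length by $e^t$. On each piece $\G$ it restricts to an $e^t$-Lipschitz map $\phi^t:\G\to\G^t$ onto the corresponding piece, which sends each edge to the edge with the same label. On triangles $\phi^t$ is Thurston's homeomorphism. If $\lambda$ contains a non-empty measurable sublamination, then $\Phi^t$ has the least Lipschitz constant among boundary-preserving maps in its homotopy class.

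\begin{lemma}\label{lem:piece}
For every piece $\G$ there is a label-preserving $e^t$-Lipschitz homeomorphism $\psi^t:\G\to\G^t$ that equals $\phi^t$ on the edges $l_i$.
\end{lemma}

\begin{proof}
We may assume that $\G$ is not a triangle. Double $\G$ along the edges $a_i$, and then double the result along its boundary. We obtain a surface $\widehat\G$ of finite area without boundary. It is tiled by four copies of $\G$, which are permuted by $G=(\mathbb Z/2)^2$. The edges $l_i$ form a finite union $A$ of disjoint complete geodesics. Construct $\widehat\G^t$ in the same way.

Choose a label-preserving diffeomorphism $\G\to\G^t$ that equals $\phi^t$ on the $l_i$ and extends by reflections to a diffeomorphism $F:\widehat\G\to\widehat\G^t$. Since $\G^t$ is convex, the extension of $\phi^t$ by reflections is homotopic to $F$ relative to $A$. So Theorem \ref{thm:tech} applies with $L=e^t$.

The resulting homeomorphism commutes with $G$, so it maps tiles to tiles. It agrees with $F$ on $A$ and has the same effect on orientations. Hence it restricts to the required map $\G\to\G^t$.
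\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stretch}]
Define $\Psi^t=\Phi^t$ on $\lambda$, and $\Psi^t=\psi^t$ on each piece. This is a bijection that satisfies (2) and (3). Its lift is equivariant for the same isomorphism as the lift of $\Phi^t$.

Consider a segment in the universal cover. If it misses $\wt\lambda$, it lies in one piece. Otherwise cut it at its first and last points on $\wt\lambda$. Each of the two outer parts lies in one piece, and $\Psi^t=\Phi^t$ at both ends of the middle part. So the distance between the ends of the segment is multiplied by at most $e^t$. With (2), this proves (1).

A continuous bijection between surfaces that maps boundary onto boundary is a homeomorphism, by invariance of domain applied to the doubles. Finally, (4) follows from (1) and the corresponding property of $\Phi^t$.
\end{proof}

\subsection{An example with a half-plane}
We use untwisted chains of pairs of pants, whose completeness was studied by Basmajian \cite{Ba}.

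\begin{proof}[Proof of Proposition \ref{prop:example}]
For $n\ge2$, let $H_n$ be the right-angled hexagon whose alternate sides $l_i$ have lengths $\log n$, $\log(n+1)$ and $1$. Let $H_n'$ be the hexagon in which these lengths are multiplied by $L$. Denote by $d_n$ and $d_n'$ the lengths of the sides joining the first two of the $l_i$. Then
\[ \cosh d_n-1=\frac{\cosh1+\cosh\log(1+1/n)}{\sinh(\log n)\,\sinh(\log(n+1))}, \]
so $d_n\asymp n^{-1}$. In the same way $d_n'\asymp n^{-L}$.

Double each $H_n$ along its other three sides to get a pair of pants. Glue consecutive pairs of pants along their cuffs $\gamma_n$ of length $2\log n$, so that the sides of length $d_n$ form a geodesic ray. Since $\sum d_n=\infty$, the resulting surface $X$ is complete. It is exhausted by compact subsurfaces with geodesic boundary, so it is of the first kind.

The same construction with the $H_n'$ gives a surface $Y^\circ$ in which the ray has finite length. By \cite{AR,BS}, attaching half-planes to the completion of $Y^\circ$ gives a complete surface $Y$ with geodesic boundary. The inclusion $Y^\circ\subset Y$ is homotopic to a homeomorphism.

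The stretch maps $H_n\to H_n'$ of \cite[Section 5]{AD} are $L$-Lipschitz and affine on the $l_i$. They glue to an $L$-Lipschitz map $X\to Y$ that is homotopic to a homeomorphism $F$. So (1) and (2) hold.

Since $\ell_Y(F(\gamma_n))=L\,\ell_X(\gamma_n)$, any $L$-Lipschitz map homotopic to $F$ sends $\gamma_n$ onto the corresponding closed geodesic of $Y$. All these geodesics meet the ray, which has compact closure in $Y$. But the $\gamma_n$ leave every compact subset of $X$. So the map is not proper, and (3) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} D. Alessandrini and V. Disarlo, \emph{Generalized stretch lines for surfaces with boundary}, arXiv:1911.10431.

\bibitem{AN} G. Alessandrini and V. Nesi, \emph{Univalent $\sigma$-harmonic mappings}, Arch. Ration. Mech. Anal. \textbf{158} (2001), 155--171.

\bibitem{AR} V. \'Alvarez and J. M. Rodr\'iguez, \emph{Structure theorems for Riemann and topological surfaces}, J. London Math. Soc. \textbf{69} (2004), 153--168.

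\bibitem{Ba} A. Basmajian, \emph{Hyperbolic structures for surfaces of infinite type}, Trans. Amer. Math. Soc. \textbf{336} (1993), 421--444.

\bibitem{BS} A. Basmajian and D. \v Sari\'c, \emph{Geodesically complete hyperbolic structures}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019), 219--242.

\bibitem{CT} A. Calderon and J. Tao, \emph{Deflating hyperbolic surfaces and the shapes of optimal Lipschitz maps}, arXiv:2510.19930.

\bibitem{DU} G. Daskalopoulos and K. Uhlenbeck, \emph{Analytic properties of stretch maps and geodesic laminations}, arXiv:2205.08250.

\bibitem{GK} F. Gu\'eritaud and F. Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. \textbf{21} (2017), 693--840.

\bibitem{HW} P. Hartman and A. Wintner, \emph{On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. \textbf{75} (1953), 449--476.

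\bibitem{IS} T. Iwaniec and V. \v Sver\'ak, \emph{On mappings with integrable dilatation}, Proc. Amer. Math. Soc. \textbf{118} (1993), 181--188.

\bibitem{LPST} L. Liu, A. Papadopoulos, W. Su and G. Th\'eret, \emph{On length spectrum metrics and weak metrics on Teichm\"uller spaces of surfaces with boundary}, Ann. Acad. Sci. Fenn. Math. \textbf{35} (2010), 255--274.

\bibitem{Mo} C. B. Morrey, \emph{Multiple integrals in the calculus of variations}, Springer, 1966.

\bibitem{PW} H. Pan and M. Wolf, \emph{Ray structures on Teichm\"uller space}, arXiv:2206.01371.

\bibitem{Sa} J. H. Sampson, \emph{Some properties and applications of harmonic mappings}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978), 211--228.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On univalent harmonic maps between surfaces}, Invent. Math. \textbf{44} (1978), 265--278.

\bibitem{Th} W. P. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, preprint (1986), arXiv:math/9801039.

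\end{thebibliography}

\end{document}
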